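\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}
\title[Elliptic inequalities of arbitrary order]{Sharp criteria for elliptic inequalities of arbitrary order on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete non-compact Riemannian manifold, $\sigma$ a Radon measure and $q>1$. We study the integral form of
\[(-\Delta)^\alpha u\ge u^q\sigma\quad\text{in }M\]
for all orders $\alpha>0$. With no further assumption on $M$ or its Green kernel, we prove a necessary and sufficient criterion for the existence of positive solutions. It holds for every $\sigma$ when $\alpha\le1$, and for the Riemannian measure when $\alpha$ is arbitrary; for general $\sigma$ it fails whenever $\alpha>1$. For the Riemannian measure we determine the critical exponent on every manifold, and we show that existence forces $\int^\infty r^{2\alpha q-1}V(r)^{1-q}dr<\infty$, where $V$ is the volume growth function. The converse holds under a heat kernel upper bound at one point, which replaces volume doubling and the Poincar\'e inequality. For integer $\alpha$ the volume criterion extends to sign-changing distributional solutions.
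\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a complete connected non-compact Riemannian manifold without boundary. We write $\Delta$ for its Laplace--Beltrami operator, $\mu$ for its Riemannian measure, $d$ for its distance and $p_t$ for its minimal heat kernel. Given $\alpha>0$, $q>1$ and a non-zero Radon measure $\sigma$, we ask when
\begin{equation}\label{diff}
(-\Delta)^\alpha u\ge u^q\sigma\quad\text{on }M
\end{equation}
has a positive solution. The Green kernel of $(-\Delta)^\alpha$ is
\[
G(x,y)=G^{(\alpha)}(x,y)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}p_t(x,y)\,dt\in(0,\infty].
\]
Put $G\omega=\int_MG(\cdot,y)\,d\omega(y)$ for a measure $\omega$, and $Gf=G(f\mu)$ for a function $f\ge0$. Our main object is the integral form of \eqref{diff},
\begin{equation}\label{int}
u\ge G(u^q\sigma).
\end{equation}

\begin{definition}
A positive solution of \eqref{int} is a Borel function $u$ such that $0<u<\infty$ and \eqref{int} hold $\sigma$-almost everywhere.
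\end{definition}

Fix $o\in M$. Let $B_r$ be the open ball of radius $r$ about $o$, and set
\begin{gather*}
V(r)=\mu(B_r),\qquad q'=\frac q{q-1},\qquad m=G(o,\cdot)\wedge1,\\
E(r)=\sup_{x\in M}\int_{\{y:\,G(o,y)>1/r\}}G(x,y)\,d\sigma(y)\qquad(r>1).
\end{gather*}
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants. These constants, and the constants $c,C$, may depend on the data of the problem and on a given solution, but not on points, times or radii.

Gu, Huang and Sun \cite{GHS} characterized the solvability of \eqref{int} for $0<\alpha<1$ on manifolds that satisfy volume doubling (VD) and the scale invariant Poincar\'e inequality (PI), assuming transience. These hypotheses make $G$ \emph{quasi-metric}, that is, $G(x,y)\wedge G(y,z)\lesssim G(x,z)$. For quasi-metric $G$ they showed that solvability is equivalent to
\begin{equation}\label{test}
G(m^q\sigma)\lesssim m\quad\text{on }M,
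\end{equation}
and also to the pair of conditions
\begin{equation}\label{two}
\int_Mm^q\,d\sigma<\infty,\qquad E(r)\lesssim r^{q-1}\quad(r>1).
\end{equation}
Their main theorem rewrites \eqref{two} in terms of the growth of $\mu$ and $\sigma$. For $\sigma=\mu$ it reduces to
\begin{equation}\label{vol}
\int_1^\infty\frac{r^{2\alpha q-1}}{V(r)^{q-1}}\,dr<\infty .
\end{equation}

Our first theorem is a criterion that needs none of (VD), (PI) or the quasi-metric property. For $\sigma=\mu$ it covers all orders.

\begin{theorem}\label{thm-exact}
Assume that either
\begin{enumerate}
\item[(a)] $0<\alpha\le1$ and $\sigma$ is any non-zero Radon measure, or
\item[(b)] $\alpha>0$ is arbitrary and $\sigma=\mu$.
\end{enumerate}
Then \eqref{int} has a positive solution if and only if \eqref{test} holds.
\end{theorem}

In case (a), the conditions \eqref{two} remain necessary, and a logarithmic strengthening of the second one is sufficient by itself.

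\begin{theorem}\label{thm-two}
Let $0<\alpha\le1$. If \eqref{int} has a positive solution, then \eqref{two} holds. If $\int_1^\infty E(r)r^{-q}\,dr<\infty$, then \eqref{int} has a positive solution. In particular, the critical value of $q$ is $1+\limsup_{r\to\infty}\log E(r)/\log r$.
\end{theorem}

For $\sigma=\mu$ we obtain explicit criteria. They involve the quantity
\[
H(t)=\sup_{x\in M}\frac1t\int_t^{2t}p_s(o,x)\,ds\qquad(t\ge1).
\]

\begin{theorem}\label{thm-vol}
Let $\alpha>0$ and $\sigma=\mu$. If \eqref{int} has a positive solution, then \eqref{vol} holds. If, for some $c>0$,
\begin{equation}\label{anchor}
H(t)\lesssim\frac1{V(c\sqrt t)}\qquad(t\ge1),
\end{equation}
then \eqref{int} has a positive solution if and only if \eqref{vol} holds.
\end{theorem}

\begin{remark}
Condition \eqref{anchor} follows from (VD) and (PI) by the Li--Yau upper bound. It also holds on $\mathbb R^n\#\mathbb R^n$, $n\ge3$, where (PI) fails, and on hyperbolic spaces, where (VD) fails. Some hypothesis is needed for the converse, since there are parabolic manifolds of arbitrarily fast volume growth (see \cite{G99}).
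\end{remark}

On an arbitrary manifold, one number determines the critical exponent for all orders at once. It is
\[
D=\liminf_{t\to\infty}\frac{-2\log H(t)}{\log t}\in[0,\infty].
\]

\begin{theorem}\label{thm-heat}
Let $\alpha>0$ and $\sigma=\mu$. If \eqref{int} has a positive solution, then $t^{\alpha q}H(t)^{q-1}$ is bounded for $t\ge1$. If
\begin{equation}\label{heat}
\int_1^\infty t^{\alpha q}H(t)^{q-1}\,\frac{dt}t<\infty,
\end{equation}
then \eqref{int} has a positive solution. Consequently, positive solutions exist for $q>q_*$ and do not exist for $1<q<q_*$, where
\[q_*=\frac D{D-2\alpha}.\]
Here $q_*=\infty$ if $D\le2\alpha$, and $q_*=1$ if $D=\infty$.
\end{theorem}

The necessity of \eqref{vol} is the case $\theta=1$ of a weighted statement. For a Borel function $\theta:M\to(0,\infty)$ and $\beta>0$, put
\[
\Lambda(r)=V(r)^{q-1}\Big(\frac1{V(r)}\int_{B_r}\theta^{-\beta}\,d\mu\Big)^{1/\beta}.
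\]

\begin{theorem}\label{thm-weight}
Let $\alpha>0$, $\sigma\ge\theta\mu$ and $\beta>1/(q-1)$. If \eqref{int} has a positive solution, then
\begin{equation}\label{wvol}
\int_1^\infty\frac{r^{2\alpha q-1}}{\Lambda(r)}\,dr<\infty .
\end{equation}
\end{theorem}

For weights of Hardy--H\'enon type this gives the Euclidean range of non-existence from an upper volume bound alone.

\begin{corollary}\label{cor-henon}
Let $\alpha,n>0$ and $\gamma\in\mathbb R$. Suppose that $V(r)\lesssim r^n$ for $r\ge1$ and that $\sigma\gtrsim(1+d(o,\cdot))^\gamma\mu$. If $q(n-2\alpha)\le n+\gamma$, then \eqref{int} has no positive solution.
\end{corollary}

The natural stronger forms of Theorems \ref{thm-exact}, \ref{thm-two} and \ref{thm-weight} are all false.

\begin{proposition}\label{prop-ex}
Let $M$ be the hyperbolic space $\mathbb H^3$ and let $q>1$.
\begin{enumerate}
\item For each $\alpha>1$ there is a $\sigma$ such that \eqref{int} has a positive solution but \eqref{test} fails.
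\item For each $\alpha\le1$ there is a $\sigma$ such that \eqref{two} holds but \eqref{int} has no positive solution.
\item For each $\alpha>0$ there is a $\sigma=\theta\mu$ such that \eqref{int} has a positive solution but \eqref{wvol} fails for $\beta=1/(q-1)$.
\end{enumerate}
\end{proposition}

We now describe the closest earlier work. For $\alpha=1$, Grigor'yan and Sun \cite{GS} found the sharp power-logarithmic volume condition for non-existence. Grigor'yan, Sun and Verbitsky \cite{GSV} obtained \eqref{vol} under geometric hypotheses and conjectured that it is always necessary. The conjecture was proved on graphs by Gu, Hao, Huang and Sun \cite{GHHS} and on manifolds by Qin and Sun \cite{QS}. Cheng \cite{Ch} then proved the necessity of \eqref{vol} for $0<\alpha<1$, also for weak solutions and on graphs. Thus the first assertion of Theorem \ref{thm-vol} is known for $\alpha\le1$. The proofs in \cite{QS,Ch} use a chain rule for $(-\Delta)^\alpha$, which is not available for $\alpha>1$, and treat $\sigma=\mu$. For $\alpha=1$, weighted conditions with a perturbed exponent of $\theta$ appear in \cite{MMP}.

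Criteria of the form \eqref{test} go back to Kalton and Verbitsky \cite{KV} for quasi-metric kernels. For $\alpha=1$, Theorem \ref{thm-exact} and the necessity of \eqref{two} are essentially contained in \cite{GV1,GSV}, and their graph versions are in \cite{GHHS}. Our proof of case (a) combines an estimate of Grigor'yan and Verbitsky \cite{GV1,GV2} with a local Harnack inequality for $G$. Theorem \ref{thm-heat} is an elliptic counterpart of Weissler's estimates \cite{W} for the Fujita problem. A heat kernel bound at one point is used for that problem on graphs in \cite{GHHS2}.

Two further ideas allow us to dispense with the maximum principle. To prove Theorem \ref{thm-exact} for $\alpha>1$, we build from a solution a time-dependent potential, and apply the Feynman--Kac formula to it. To prove Theorem \ref{thm-weight}, we bound the indicator of a ball by a sum of heat averages at decreasing times, whose data have rapidly decreasing mass.

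A variant of the second construction gives cut-off functions with $L^p$ bounds on all powers of $\Delta$, on every complete manifold (Proposition \ref{prop-cut}). The pointwise Laplacian cut-offs of \cite{Gu,BS} require curvature bounds. With these $L^p$ cut-offs we can treat the differential inequality of integer order, with no sign condition on $u$ or on its iterated Laplacians.

\begin{theorem}\label{thm-poly}
Let $\alpha$ be a positive integer and $\beta>1/(q-1)$. Suppose that $u$ and $\theta|u|^q$ are locally integrable, that $u$ is not zero almost everywhere, and that
\begin{equation}\label{poly}
(-\Delta)^\alpha u\ge\theta|u|^q
\end{equation}
in the sense of distributions. Then \eqref{wvol} holds. If $\theta=1$ and \eqref{anchor} holds, then such a $u$ exists if and only if \eqref{vol} holds.
\end{theorem}

For $\mathbb R^n$ see Mitidieri and Pohozaev \cite{MP}. Biharmonic inequalities on manifolds were studied by Sun and Zheng \cite{SZ} under Green function hypotheses. We note two limits of the present work. For $\alpha>1$ and general $\sigma$ we give no substitute for \eqref{test}, and for non-integer $\alpha$ we consider only the integral form \eqref{int}.

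Sections \ref{s-green} and \ref{s-tools} contain the facts on $G$ and the estimates that we need. Theorems \ref{thm-exact} and \ref{thm-two} are proved in Sections \ref{s-exact} and \ref{s-two}, and the explicit criteria in Section \ref{s-vol}. Section \ref{s-poly} deals with \eqref{poly}, and Appendix \ref{s-ex} proves Proposition \ref{prop-ex}.

\section{The Green kernel of arbitrary order on manifolds}\label{s-green}

Let $P_t$ be the heat semigroup, acting on non-negative functions and on measures through its kernel. It is symmetric and sub-Markovian; see \cite{G09}. We use the convention $0\cdot\infty=0$. The kernel $G$ is symmetric, positive and lower semi-continuous. Hence $G\omega$ is lower semi-continuous, and it is bounded below by a positive constant on each compact set when $\omega\ne0$. By the semigroup law,
\begin{equation}\label{PG}
P_tG\omega=G(P_t\omega)=\frac1{\Gamma(\alpha)}\int_t^\infty(s-t)^{\alpha-1}P_s\omega\,ds .
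\end{equation}

For $0<\alpha\le1$, let $S_t=\exp(-t(-\Delta)^\alpha)$ be the subordinate semigroup (see \cite{SSV}). It has a positive symmetric sub-Markovian kernel, and $G=\int_0^\infty S_t\,dt$ as kernels. In particular $S_tG\omega\le G\omega$, and $S_t(m\wedge\varepsilon)\le m\wedge\varepsilon$ for $\varepsilon>0$. Since $S_tf\to f$ pointwise for $f\in C_c(M)$ as $t\to0$, we have $\liminf_{t\to0}S_t\psi\ge\psi$ for every lower semi-continuous $\psi\ge0$.

\begin{lemma}\label{lem-omega}
Inequality \eqref{int} has a positive solution if and only if there is a non-zero Radon measure $\omega$ with
\begin{equation}\label{omega}
(G\omega)^q\sigma\le\omega .
\end{equation}
In that case $G\omega$ is a lower semi-continuous positive solution.
\end{lemma}

\begin{proof}
Given a solution $u$, put $\omega=u^q\sigma$. Then $G\omega\le u$ $\sigma$-a.e., which gives \eqref{omega}. Moreover $G\omega(x)<\infty$ for some $x$, and $G(x,\cdot)$ has a positive lower bound on each compact set, so $\omega$ is locally finite. Conversely, \eqref{omega} shows that $u=G\omega$ is finite $\sigma$-a.e.\ and that $G(u^q\sigma)\le u$.
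\end{proof}

\begin{lemma}\label{lem-harnack}
For each compact set $K$ there is a compact set $K'$ such that
\begin{equation}\label{Gharnack}
G(x,y)\lesssim G(x',y)\qquad(x,x'\in K,\ y\notin K').
\end{equation}
For each non-zero Radon measure $\omega$,
\begin{equation}\label{minimal}
G\omega\gtrsim m,\qquad P_{t+1}\omega\gtrsim p_t(o,\cdot)\quad(t\ge1).
\end{equation}
Finally, $H$ is bounded on $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $U\supset K$ be open, connected and relatively compact, and let $K'=\overline U$. The function $(t,x)\mapsto p_t(x,y)$ solves the heat equation on $(0,\infty)\times U$. If $y\notin K'$, its extension by zero solves it on $\mathbb R\times U$. Moser's local parabolic Harnack inequality \cite{Mo}, chained in $U$, therefore gives
\begin{equation}\label{moser}
p_t(x,y)\le Cp_s(x',y)\qquad(x,x'\in K,\ t+1\le s\le t+2),
\end{equation}
provided that $t\ge1$ or $y\notin K'$.

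Let $y\notin K'$. For $t\le1$, integrating \eqref{moser} in $s$ gives $p_t(x,y)\lesssim G(x',y)$. For $t\ge1$ we have $t^{\alpha-1}p_t(x,y)\lesssim(t+1)^{\alpha-1}p_{t+1}(x',y)$. Integration in $t$ proves \eqref{Gharnack}.

Now choose $K\ni o$ with $\omega(K)>0$, take $x=o$, and integrate \eqref{Gharnack} and \eqref{moser} in $x'\in K$ against $\omega$. We get $G\omega\gtrsim G(o,\cdot)$ outside $K'$, and the second estimate in \eqref{minimal}. On $K'$ we have $G\omega\gtrsim1\ge m$. The choice $\omega=\one_{B_1}\mu$ shows that $p_t(o,\cdot)\lesssim1$ for $t\ge1$.
\end{proof}

\section{Potential theoretic and heat semigroup tools}\label{s-tools}

We start with a standard iteration lemma.

\begin{lemma}\label{lem-iter}
Let $N,K,r>0$, and let $A\ge0$ be bounded on $[r,2r]$. If $A(a)^q\le K(b-a)^{-N}A(b)$ whenever $r\le a<b\le2r$, then $A(r)^{q-1}\le C(N,q)Kr^{-N}$.
\end{lemma}

\begin{proof}
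With $r_i=(2-2^{-i})r$, iteration gives
\[A(r)\le A(r_n)^{q^{-n}}\prod_{i=1}^n(2^{Ni}Kr^{-N})^{q^{-i}}.\]
Let $n\to\infty$ and use $\sum_{i\ge1}q^{-i}=1/(q-1)$.
\end{proof}

The next estimate holds for all orders.

\begin{lemma}\label{lem-univ}
Let $\omega$ satisfy \eqref{omega} with $\sigma=\mu$. At every point where $G\omega$ is finite, hence almost everywhere,
\begin{equation}\label{univ}
\int_t^{3t}P_s\omega\,ds\le C(\alpha,q)\,t^{1-\alpha q'}\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix such a point and $T>0$. The function $A(r)=\int_{4T-r}^{9T}P_s\omega\,ds$ is bounded on $[T,2T]$. By Jensen's inequality and \eqref{omega}, $(P_tG\omega)^q\le P_t\omega$. For $T\le a<b\le2T$, formula \eqref{PG} and H\"older's inequality give
\[
\frac{(b-a)^\alpha}{\Gamma(\alpha+1)}A(a)\le\int_{4T-b}^{9T}P_tG\omega\,dt\le(7T)^{1/q'}A(b)^{1/q}.
\]
Lemma \ref{lem-iter} yields $A(T)\le CT^{1-\alpha q'}$. Take $T=t/3$.
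\end{proof}

The following is a version of the estimate of Grigor'yan and Verbitsky \cite{GV1,GV2}. We give a proof that does not use a domination principle.

\begin{lemma}\label{lem-GV}
Let $0<\alpha\le1$. Let $h:M\to(0,\infty)$ be lower semi-continuous, with $S_th\le h$ for all $t>0$. If $\omega$ is a Radon measure and $u=h+G\omega$, then
\[G\big((h/u)^q\omega\big)\le\frac h{q-1}\quad\text{on }M.\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=(1-z^{1-q})/(q-1)$ for $z\in[1,\infty]$, and let $w=h\Phi(u/h)$. Then $0\le w\le h/(q-1)$. Suppose $u(x)<\infty$ and put $z=u(x)/h(x)$. By the concavity of $\Phi$,
\[w\le\big(\Phi(z)-(z-1)z^{-q}\big)h+z^{-q}G\omega\quad\text{on }M,\]
with equality at $x$, and the coefficient of $h$ is non-negative. Applying $S_t$ at $x$, we obtain
\[w-S_tw\ge(h/u)^q\int_0^tS_r\omega\,dr\]
at $x$. This also holds where $u=\infty$, since there $w=h/(q-1)\ge S_tw$. On the other hand,
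\[
G(w-S_tw)=\lim_{N\to\infty}\int_0^NS_r(w-S_tw)\,dr\le\int_0^tS_rw\,dr\le\frac{th}{q-1}.
\]
Now fix any $x$ and put $\psi=(G(x,\cdot)h^q)^{1/(q+1)}$. By symmetry of $S_r$, the last two displays give
\[
\frac1t\int_0^t\int_MS_r(\psi^{q+1}u^{-q})\,d\omega\,dr\le\frac{h(x)}{q-1}.
\]
If $u(y)<\infty$, then $S_ru(y)\le u(y)<\infty$, so $u$ is finite $\mu$-a.e. H\"older's inequality then gives
\[S_r(\psi^{q+1}u^{-q})(y)\ge(S_r\psi(y))^{q+1}u(y)^{-q}.\]
As $\psi$ is lower semi-continuous, letting $t\to0$ and using Fatou's lemma gives $\int\psi^{q+1}u^{-q}d\omega\le h(x)/(q-1)$. This is the assertion at $x$.
\end{proof}

The volume of balls enters through a form of Takeda's inequality \cite{T}. Let $P^b_t$ be the Dirichlet heat semigroup of $B_b$, and set $\pi_{b,t}=1-P_t^b1$ on $B_b$. Then $0\le\pi_{b,t}\le1$, the function $\pi_{b,t}$ is non-decreasing in $t$, and $1-P_t\one_{B_b}\le\pi_{b,t}$ on $B_b$.

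\begin{lemma}\label{lem-exit}
For $0<a<b$ and $t>0$,
\[\int_{B_a}\pi_{b,t}\,d\mu\le7V(b)\exp\Big(-\frac{b-a}{\sqrt t}\Big).\]
\end{lemma}

\begin{proof}
Put $\psi=\sinh\big(t^{-1/2}\min\{(b-d(o,\cdot))_+,b-a\}\big)$. This function is Lipschitz, vanishes outside $B_b$, and satisfies $|\nabla\psi|^2\le(1+\psi^2)/t$. Write $\pi=\pi_{b,s}$ and $Y(s)=\int_{B_b}\pi^2\psi^2d\mu$. Since $\pi\psi^2\in W^{1,2}_0(B_b)$ and $\partial_s\pi=\Delta\pi$,
\[
Y'=-2\int_{B_b}|\nabla(\pi\psi)|^2d\mu+2\int_{B_b}\pi^2|\nabla\psi|^2d\mu\le\frac2t\big(V(b)+Y\big).
\]
As $Y(0+)=0$, we get $Y(t)\le(e^2-1)V(b)$. Let $z=(b-a)/\sqrt t$. By the Cauchy--Schwarz inequality and the bound $\pi\le1$, the integral in the statement is at most $V(b)\min\{1,3/\sinh z\}\le7V(b)e^{-z}$.
\end{proof}

For $j\in\mathbb Z$ define $Q_j=\int_1^2P_{\xi4^j}\,d\xi$. The intervals $[4^j,2\cdot4^j]$ are disjoint, so
\begin{equation}\label{GQ}
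G\omega\gtrsim\sum_{j\in\mathbb Z}4^{\alpha j}Q_j\omega .
\end{equation}

\begin{lemma}\label{lem-cover}
Let $0<a<b$, and let $k\in\mathbb Z$ satisfy $2^k\le b-a$. There are functions $g_i:M\to[0,1]$, $i\ge0$, which vanish outside $B_b$ and satisfy
\[
\sum_{i\ge0}Q_{k-i}g_i\ge1\quad\text{on }B_a,\qquad\int_Mg_i\,d\mu\le7V(b)\exp(-c2^{i/2}),
\]
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\rho_i=a+2^{-i/2}(b-a)$ and $\chi_i=\one_{B_{\rho_i}}$. Put $g_0=\chi_0$ and
\[g_i=\chi_i\,\pi_{\rho_{i-1},\,6\cdot4^{k-i}}\qquad(i\ge1).\]
Since $\rho_{i-1}-\rho_i\ge(\sqrt2-1)2^{k-i/2}$, the integral bound follows from Lemma \ref{lem-exit}. Fix $\xi\in[1,2]$ and let $s_i=\xi4^{k-i}$. Then $s_{i-1}=4s_i$ and $3s_i\le6\cdot4^{k-i}$, so
\[
P_{s_i}\chi_i-P_{s_{i-1}}\chi_{i-1}=P_{s_i}(\chi_i-P_{3s_i}\chi_{i-1})\le P_{s_i}g_i .
\]
Summing gives $\sum_{i=0}^nP_{s_i}g_i\ge P_{s_n}\chi_n\ge P_{s_n}\one_{B_a}$. The right side tends to $1$ on $B_a$ as $n\to\infty$. It remains to integrate in $\xi$.
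\end{proof}

The last tool sums over scales. A closely related combination of a mass bound and a mass increment is used in \cite[Lemma 2.1]{QS}.

\begin{lemma}\label{lem-sum}
Let $\Lambda:(0,\infty)\to(0,\infty)$ be non-decreasing, and put $\lambda_k=4^{\alpha qk}/\Lambda(2^{k+1})$. Suppose that a non-zero Radon measure $\omega$ satisfies
\begin{align}
\omega(B_a)^q&\lesssim(b-a)^{-2\alpha q}\Lambda(b)\,\omega(B_b)&&(0<a<b),\label{sumA}\\
\sum_{k=0}^n\lambda_k\,\omega(B_{2^k})^q&\lesssim\omega(B_{2^{n+1}})&&(n\ge0).\label{sumB}
\end{align}
Then \eqref{wvol} holds.
\end{lemma}

\begin{proof}
Let $\mathsf m_k=\omega(B_{2^k})$. By \eqref{sumA} and Lemma \ref{lem-iter}, $\lambda_k\mathsf m_k^{q-1}\lesssim1$. Choose $k_0\ge0$ with $\mathsf m_{k_0}>0$, and let $J_l=\{k\ge k_0:2^l\le\mathsf m_k<2^{l+1}\}$ for $l\in\mathbb Z$. For $n\in J_l$, \eqref{sumB} gives
\[
\sum_{k\in J_l,\,k\le n}\lambda_k\le\lambda_n+2^{-lq}\sum_{k=0}^{n-1}\lambda_k\mathsf m_k^q\lesssim\mathsf m_n^{1-q}+2^{-lq}\mathsf m_n\lesssim2^{l(1-q)}.
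\]
Hence $\sum_{k\in J_l}\lambda_k\lesssim2^{l(1-q)}$. The sets $J_l$ are empty for all sufficiently negative $l$, so $\sum_{k\ge0}\lambda_k<\infty$. By monotonicity of $\Lambda$, the part of the integral \eqref{wvol} over $[2^{k+1},2^{k+2}]$ is at most $C\lambda_k$.
\end{proof}

\section{Proof of Theorem \ref{thm-exact}}\label{s-exact}

If \eqref{test} holds, then a small multiple of $m$ is a positive solution. For the converse, let $\omega$ be as in Lemma \ref{lem-omega}.

\begin{proof}[Proof of \eqref{test} for $0<\alpha\le1$]
By \eqref{minimal}, $G\omega\ge cm$ for some $c>0$. Apply Lemma \ref{lem-GV} with $h=c(m\wedge\varepsilon)$, where $0<\varepsilon\le1$. Then $u\le2G\omega$, so \eqref{omega} gives $(h/u)^q\omega\ge2^{-q}h^q\sigma$. Therefore
\begin{equation}\label{trunc}
G\big((m\wedge\varepsilon)^q\sigma\big)\le C(m\wedge\varepsilon),
\end{equation}
with $C$ independent of $\varepsilon$. The case $\varepsilon=1$ is \eqref{test}.
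\end{proof}

\begin{proof}[Proof of \eqref{test} for $\alpha>1$ and $\sigma=\mu$]
Put $u=G\omega$, so that $u^q\mu\le\omega$ and $0<u<\infty$ almost everywhere. Define the time scale
\[\tau=u^{-(q-1)/\alpha}.\]
Pointwise statements involving $u$ or $\tau$ are made on the set $\{u<\infty\}$. Its complement is null and is not seen by $P_s$ or $G$.

\textbf{Step 1.} We claim that
\begin{equation}\label{claim}
\int_0^\infty P_s\Big(\frac u\tau\one_{\{\tau>s\}}\Big)ds\lesssim u,\qquad\int_0^tP_s(\tau^{-1/2})\,ds\lesssim t^{1/2}\quad(t>0).
\end{equation}
Summing \eqref{univ} over dyadic intervals gives
\begin{equation}\label{tail}
\int_t^\infty r^{\alpha-1}P_r\omega\,dr\lesssim t^{-\alpha/(q-1)}.
\end{equation}
Take $t=L\tau$ with a large constant $L$. Since $\tau^{-\alpha/(q-1)}=u$, we obtain $u\lesssim\int_0^{L\tau}r^{\alpha-1}P_r\omega\,dr$. If $s<\tau$ and $r<L\tau$, then $1/\tau\le(L+1)/(r+s)$. Hence
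\[
\frac u\tau\one_{\{\tau>s\}}\lesssim\int_0^\infty\frac{r^{\alpha-1}}{r+s}P_r\omega\,dr .
\]
Apply $P_s$ and integrate in $s$. The right side becomes $\alpha^{-1}\int_0^\infty t^{\alpha-1}P_t\omega\,dt$, which is a multiple of $u$. This proves the first estimate.

Next, $\tau^{-1/2}=(u^q)^{1/(2\alpha q')}$, and the exponent is less than $1$. H\"older's inequality and \eqref{univ} give $t^{-1}\int_t^{2t}P_s(\tau^{-1/2})ds\lesssim t^{-1/2}$. A dyadic summation proves the second estimate.

\textbf{Step 2.} For $t>0$ define the potential
\[
\kappa(t,x)=\frac1t\min\Big\{\Big(\frac t{\tau(x)}\Big)^\alpha,\Big(\frac t{\tau(x)}\Big)^{1/2}\Big\},
\]
and put $\kappa=0$ where $u=\infty$. Then
\begin{equation}\label{kappa}
\kappa\le t^{\alpha-1}u^{q-1},\qquad\kappa\le\tau^{-1},\qquad\kappa\le(t\tau)^{-1/2}.
\end{equation}
For a Borel function $w\ge0$ on $(0,\infty)\times M$ let
\[\cT w(t)=\int_0^tP_{t-r}[\kappa(r)w(r)]\,dr .\]
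Let $\|w\|_*$ be the least $A\in[0,\infty]$ such that, almost everywhere on $M$,
\[
\int_0^\infty t^{\alpha-1}w(t)\,dt\le Au,\qquad\int_t^{2t}w(r)\,dr\le At^{1-\alpha q'}\quad\text{for all }t>0 .
\]
We show that $\|\cT w\|_*\le C_0\|w\|_*$. Suppose $\|w\|_*\le1$. By \eqref{kappa},
\[
\int_0^\infty\kappa w\,dr\le u^q,\qquad\int_0^\infty r^{\alpha-1}\kappa w\,dr\le\frac u\tau=\tau^{\alpha-1}u^q .
\]
Since $\tau^{\alpha-1}\le s^{\alpha-1}$ when $\tau\le s$, it follows that
\begin{align*}
\int_0^\infty t^{\alpha-1}\cT w\,dt&=\int_0^\infty P_s\Big[\int_0^\infty(r+s)^{\alpha-1}\kappa w\,dr\Big]ds\\
&\lesssim\int_0^\infty P_s\Big[s^{\alpha-1}u^q+\frac u\tau\one_{\{\tau>s\}}\Big]ds\lesssim u,
\end{align*}
by \eqref{omega} and \eqref{claim}. For the second bound we separate $r\le t/2$ from $r>t/2$. Using \eqref{kappa}, \eqref{univ} and \eqref{claim}, we get
\begin{align*}
\int_t^{2t}\cT w(s)\,ds&\le\int_{t/2}^{2t}P_s\Big[\int_0^{t/2}\kappa w\,dr\Big]ds+\int_0^{2t}P_s\Big[\int_{t/2}^{2t}\kappa w\,dr\Big]ds\\
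&\lesssim\int_{t/2}^{2t}P_s\omega\,ds+t^{1/2-\alpha q'}\int_0^{2t}P_s(\tau^{-1/2})\,ds\lesssim t^{1-\alpha q'}.
\end{align*}

\textbf{Step 3.} Choose $f=c\one_{B_1}$ with $c>0$ so small that $f\le u^q$, and let $v(t)=P_tf$. Then $v(t)\le P_t\omega$, so $\|v\|_*<\infty$ by \eqref{univ}. With $\varepsilon=1/(2C_0)$, the function $w=\sum_{n\ge0}\varepsilon^n\cT^nv$ has $\|w\|_*<\infty$.

Let $X$ be the diffusion generated by $\Delta$, with $f$ and $\kappa$ set to zero at the cemetery point. Put $A_t=\varepsilon\int_0^t\kappa(t-s,X_s)\,ds$. By the Markov property and Tonelli's theorem, $\varepsilon^n\cT^nv(t,x)=\mathbb E_x[f(X_t)A_t^n]/n!$. Thus $w(t,x)=\mathbb E_x[f(X_t)e^{A_t}]$. Define also
\[\tilde w(t,x)=\mathbb E_x\big[f(X_t)e^{-(q-1)A_t}\big].\]
H\"older's inequality gives
\begin{equation}\label{vww}
v\le w^{1/q'}\tilde w^{1/q}\quad\text{wherever }w<\infty .
\end{equation}
Writing $a(s)=\varepsilon\kappa(t-s,X_s)$ and using the Markov property again, we have
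\begin{equation}\label{FK}
\varepsilon\,\cT\tilde w(t,x)=\mathbb E_x\Big[f(X_t)\int_0^ta(s)\,e^{-(q-1)\int_s^ta(r)dr}ds\Big]\le\frac{v(t,x)}{q-1}.
\end{equation}

\textbf{Step 4.} By \eqref{vww} and H\"older's inequality, almost everywhere on $M$,
\[
\Gamma(\alpha)Gf=\int_0^\infty t^{\alpha-1}v\,dt\le\Big(\int_0^\infty\kappa\tilde w\,dt\Big)^{1/q}\Big(\int_0^\infty t^{(\alpha-1)q'}\kappa^{1-q'}w\,dt\Big)^{1/q'}.
\]
The last integral equals
\[
\frac1u\int_0^\tau t^{\alpha-1}w\,dt+\int_\tau^\infty t^{\alpha q'-1}\Big(\frac\tau t\Big)^{(q'-1)/2}w\,dt\lesssim\|w\|_*\Big(1+\sum_{j\ge0}2^{-j(q'-1)/2}\Big).
\]
Hence $(Gf)^q\lesssim\int_0^\infty\kappa\tilde w\,dr$ almost everywhere. As $s^{\alpha-1}\le(r+s)^{\alpha-1}$, \eqref{FK} now gives, at every point,
\[
G\big((Gf)^q\big)\lesssim\int_0^\infty\!\!\int_0^\infty s^{\alpha-1}P_s[\kappa(r)\tilde w(r)]\,dr\,ds\le\int_0^\infty t^{\alpha-1}\cT\tilde w\,dt\lesssim Gf .
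\]

It remains to see that $Gf\asymp m$. The lower bound is \eqref{minimal}. By \eqref{tail} with $t=1$ and the bound $P_tf\le c$, the function $Gf$ is essentially bounded. Being lower semi-continuous, it is bounded. By \eqref{Gharnack}, $Gf\lesssim G(o,\cdot)$ outside a compact set, and on that set $m\gtrsim1$. Thus $Gf\lesssim m$.
\end{proof}

\section{Proof of Theorem \ref{thm-two}}\label{s-two}

Note that $\{G(o,\cdot)>1/r\}=\{m>1/r\}$ for $r>1$.

\begin{proof}[Proof of necessity]
Estimate \eqref{trunc} with $\varepsilon=1/r$ gives $r^{-q}E(r)\le C/r$, which is the second condition in \eqref{two}.

We turn to the first. The potential $G(m^q\sigma)$ is bounded, so \eqref{Gharnack} shows that $G(o,x)<\infty$ for some $x$. Since $S_1G(o,\cdot)(x)\le G(o,x)$, the function $G(o,\cdot)$ is finite almost everywhere. Let $h=m\wedge\varepsilon$. Then $S_Nh\le\int_N^\infty S_r\delta_o\,dr\to0$ almost everywhere as $N\to\infty$. Since $S_{N+1}h=S_1S_Nh$, the convergence holds everywhere. Consequently $f_t=(h-S_th)/t\ge0$ satisfies $Gf_t=t^{-1}\int_0^tS_rh\,dr\le\varepsilon$. By symmetry and \eqref{test},
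\[
\int_M(Gf_t)\,m^q\,d\sigma=\int_Mf_t\,G(m^q\sigma)\,d\mu\le C\,Gf_t(o)\le C\varepsilon .
\]
Letting $t\to0$, Fatou's lemma gives $\int(m\wedge\varepsilon)m^q\,d\sigma\le C\varepsilon$. Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of sufficiency]
The function $E$ is non-decreasing, so it is finite. Let $\sigma_r=\one_{\{m>1/r\}}\sigma$. If $E(r)>0$, apply Lemma \ref{lem-GV} with $\omega=\sigma_r$ and $h=rE(r)m$. On $\{m>1/r\}$ we have $G\sigma_r\le E(r)\le h$, so $h/u\ge1/2$ there. Hence $G\sigma_r\le2^q(q-1)^{-1}rE(r)m$ on $M$. This is trivially true if $E(r)=0$. Therefore
\[
G(m^q\sigma)=q\int_1^\infty r^{-q-1}G\sigma_r\,dr\lesssim m\int_1^\infty E(r)r^{-q}\,dr,
\]
and \eqref{test} holds. The formula for the critical value follows from the two implications.
\end{proof}

\section{Proofs of Theorems \ref{thm-vol}, \ref{thm-heat}, \ref{thm-weight} and Corollary \ref{cor-henon}}\label{s-vol}

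Let $\beta>1/(q-1)$, and define $p\in(1,\infty)$ by
\[\frac1p=1-\frac1q-\frac1{\beta q}.\]
Then $\Lambda(r)=V(r)^{q/p}\big(\int_{B_r}\theta^{-\beta}d\mu\big)^{1/\beta}$ is positive and non-decreasing. If it is infinite for some $r$, then \eqref{wvol} is trivial, so we assume that it is finite. For a Borel set $F\subset B_b$ and functions $f,g\ge0$, H\"older's inequality with exponents $q$, $\beta q$ and $p$ reads
\begin{equation}\label{holder}
\int_Ffg\,d\mu\le\Lambda(b)^{1/q}\Big(\int_F\theta f^q\,d\mu\Big)^{1/q}\Big(\frac1{V(b)}\int_Fg^p\,d\mu\Big)^{1/p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Let $\omega$ satisfy \eqref{omega}, and put $\omega_j=\theta\,(4^{\alpha j}Q_j\omega)^q\mu$ for $j\in\mathbb Z$. Since $\sum_ja_j^q\le(\sum_ja_j)^q$ for non-negative numbers, \eqref{GQ} and \eqref{omega} give
\begin{equation}\label{budget}
\sum_{j\in\mathbb Z}\omega_j\le C\omega .
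\end{equation}
Let $a,b,k$ and $g_i$ be as in Lemma \ref{lem-cover}. By symmetry of $Q_j$, by \eqref{holder}, and since $g_i^p\le g_i$,
\[
\omega(B_a)\le\sum_{i\ge0}\int_{B_b}g_i\,Q_{k-i}\omega\,d\mu\lesssim4^{-\alpha k}\Lambda(b)^{1/q}\sum_{i\ge0}\varepsilon_i\,\omega_{k-i}(B_b)^{1/q},
\]
where $\varepsilon_i=4^{\alpha i}\exp(-c2^{i/2}/p)$. The sequence $\varepsilon_i$ is summable, so H\"older's inequality gives
\begin{equation}\label{key}
\omega(B_a)^q\lesssim4^{-\alpha qk}\Lambda(b)\sum_{i\ge0}\varepsilon_i\,\omega_{k-i}(B_b).
\end{equation}
Choosing $k$ with $2^k\le b-a<2^{k+1}$ and using \eqref{budget}, we obtain \eqref{sumA}. Choosing $a=2^k$ and $b=2^{k+1}$ and summing over $k$, we obtain
\[
\sum_{k=0}^n\lambda_k\,\omega(B_{2^k})^q\lesssim\sum_{i\ge0}\varepsilon_i\sum_{k=0}^n\omega_{k-i}(B_{2^{n+1}})\lesssim\omega(B_{2^{n+1}}).
\]
This is \eqref{sumB}, and Lemma \ref{lem-sum} applies.
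\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-henon}]
After decreasing $\gamma$, we may assume that $\gamma=n(q-1)-2\alpha q$. Then there is $\beta>1/(q-1)$ with $\gamma\beta<n$. For $\theta=c(1+d(o,\cdot))^\gamma$, summation over dyadic annuli gives $\int_{B_r}\theta^{-\beta}d\mu\lesssim r^{n-\gamma\beta}$ for $r\ge1$. Hence $\Lambda(r)\lesssim r^{n(q-1)-\gamma}=r^{2\alpha q}$, and \eqref{wvol} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-heat}]
Suppose that a solution exists, and let $\omega$ satisfy \eqref{omega}. For $t\ge1$, \eqref{minimal} and \eqref{univ} give
\[
\int_t^{2t}p_s(o,x)\,ds\lesssim\int_{t+1}^{2t+1}P_s\omega(x)\,ds\lesssim t^{1-\alpha q'}
\]
for almost every $x$. By continuity this holds for every $x$, so $H(t)\lesssim t^{-\alpha q'}$.

Conversely, assume \eqref{heat}. For $t'\ge t$, the interval $[t',2t']$ is covered by at most $2t'/t$ forward translates of $[t,2t]$. As $P_s$ contracts the supremum norm, $H(t')\le2H(t)$. Hence the numbers $c_k=2^{k\alpha q'}H(2^k)$ satisfy $\sum_{k\ge0}c_k^{q-1}<\infty$. Put
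\[
h_t=\int_t^\infty s^{\alpha-1}p_s(o,\cdot)\,ds,\qquad\ell(t)=\sup_Mh_t^{q-1}\qquad(t\ge1).
\]
Since $h_{2^k}\lesssim\sum_{j\ge k}2^{j\alpha}H(2^j)$, we have
\[
2^{k\alpha}\ell(2^k)\lesssim\Big(\sum_{i\ge0}2^{-i\alpha/(q-1)}c_{k+i}\Big)^{q-1}\lesssim\sup_{i\ge0}2^{-i\alpha/2}c_{k+i}^{q-1}\le\sum_{i\ge0}2^{-i\alpha/2}c_{k+i}^{q-1}.
\]
The right side is summable in $k$, and $\ell$ is non-increasing. Therefore
\begin{equation}\label{ell}
\int_1^\infty t^{\alpha-1}\ell(t)\,dt<\infty,\qquad\ell(t)\lesssim t^{-\alpha}.
\end{equation}
In particular $h_1$ is bounded. Now
\[h_1^q=q\int_1^\infty t^{\alpha-1}p_t(o,\cdot)h_t^{q-1}\,dt\le q\int_1^\infty t^{\alpha-1}\ell(t)p_t(o,\cdot)\,dt,\]
so by \eqref{PG},
\[
G(h_1^q)\lesssim\int_1^\infty p_s(o,\cdot)\Big[\int_1^s(s-t)^{\alpha-1}t^{\alpha-1}\ell(t)\,dt\Big]ds .
\]
The bracket is at most $Cs^{\alpha-1}$. Indeed, we use the first part of \eqref{ell} for $t\le s/2$ and the second part for $t>s/2$. Thus $G(h_1^q)\lesssim h_1$, and a small multiple of $h_1$ is a positive solution.

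Finally, \eqref{heat} holds if $D>2\alpha q'$, while $H(t)\lesssim t^{-\alpha q'}$ fails if $D<2\alpha q'$. This gives the value of $q_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vol}]
The first assertion is Theorem \ref{thm-weight} with $\theta=1$. Under \eqref{anchor}, the substitution $r=c\sqrt t$ shows that \eqref{vol} implies \eqref{heat}, and Theorem \ref{thm-heat} provides a solution.
\end{proof}

\section{Distributional solutions of the polyharmonic inequality}\label{s-poly}

We use the analyticity of symmetric sub-Markovian semigroups on $L^p$ (see \cite[Theorem 1.4.2]{D}). For $1<p<\infty$ and integers $k\ge0$ it gives
\begin{equation}\label{stein}
\|\Delta^kP_tf\|_p\le C_{k,p}\,t^{-k}\|f\|_p .
\end{equation}

\begin{proposition}\label{prop-cut}
For $0<a<b$ there is $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le1$, $\varphi=1$ on $B_a$ and $\varphi=0$ outside $\overline{B_b}$, such that
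\[
\|\Delta^k\varphi\|_p\le C_{k,p}(b-a)^{-2k}V(b)^{1/p}\qquad(k\ge1,\ 1<p<\infty).
\]
\end{proposition}

\begin{proof}
Let $\delta=b-a$, and for $i\ge0$ put
\[a_i=a+2^{-1-i/2}\delta,\qquad b_i=b-2^{-1-i/2}\delta,\qquad t_i=4^{-i}\delta^2.\]
Note that $a_0=b_0$. Set $\chi_0=\one_{B_{a_0}}$. For $i\ge1$, let $\chi_i$ equal $1$ on $B_{a_i}$, equal $P_{3t_i}\chi_{i-1}$ on $B_{b_i}\setminus B_{a_i}$, and vanish outside $B_{b_i}$. Then $\one_{B_{a_i}}\le\chi_i\le\one_{B_{b_i}}$.

The error $\eta_i=\chi_i-P_{3t_i}\chi_{i-1}$ satisfies $|\eta_i|\le1$. By symmetry of $P_t$ and Lemma \ref{lem-exit},
\begin{align*}
\|\eta_i\|_1&\le\int_{B_{a_i}}\big(1-P_{3t_i}\one_{B_{a_{i-1}}}\big)d\mu+\int_{B_{b_{i-1}}}P_{3t_i}\one_{M\setminus B_{b_i}}\,d\mu\\
&\le14V(b)\exp(-c2^{i/2}).
\end{align*}
Since $t_{i-1}=4t_i$, we have
\[P_{t_n}\chi_n=P_{t_0}\chi_0+\sum_{i=1}^nP_{t_i}\eta_i .\]
By \eqref{stein},
\[\|\Delta^kP_{t_i}\eta_i\|_p\le C_{k,p}\,\delta^{-2k}4^{ik}\exp(-c2^{i/2}/p)V(b)^{1/p}\]
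for all $k\ge0$, and the right side is summable in $i$. Also $\|\Delta^kP_{t_0}\chi_0\|_p\le C_{k,p}\delta^{-2k}V(b)^{1/p}$. Hence $P_{t_n}\chi_n$ converges in every $L^p$, together with all powers of $\Delta$, to a function $\varphi$ with the stated bounds. By elliptic regularity $\varphi$ is smooth. Letting $n\to\infty$ in $P_{t_n}\one_{B_a}\le P_{t_n}\chi_n\le P_{t_n}\one_{B_b}$ gives $\one_{B_a}\le\varphi\le\one_{B_b}$ almost everywhere. By completeness, $\varphi$ has compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
As in Section \ref{s-vol}, we may assume that $\Lambda$ is finite. The measure $\omega=\theta|u|^q\mu$ is a non-zero Radon measure. Test \eqref{poly} with the function $\varphi$ of Proposition \ref{prop-cut}. Since $\Delta^\alpha\varphi$ vanishes almost everywhere outside $B_b\setminus B_a$, \eqref{holder} gives
\[
\omega(B_a)\le\int_{B_b\setminus B_a}|u|\,|\Delta^\alpha\varphi|\,d\mu\lesssim(b-a)^{-2\alpha}\Lambda(b)^{1/q}\,\omega(B_b\setminus B_a)^{1/q}.
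\]
This implies \eqref{sumA}. Taking $a=2^k$ and $b=2^{k+1}$ and summing over the disjoint annuli gives \eqref{sumB}. By Lemma \ref{lem-sum}, \eqref{wvol} holds.

Now let $\theta=1$, and assume \eqref{anchor} and \eqref{vol}. By Theorem \ref{thm-vol} there is a non-zero $\omega$ satisfying \eqref{omega} with $\sigma=\mu$. The function $u=G^{(\alpha)}\omega$ is positive and belongs to $L^q_{\rm loc}$. By the semigroup law, $G^{(\alpha)}$ is the $\alpha$-fold composition of the ordinary Green operator $G^{(1)}$. The intermediate potentials $G^{(j)}\omega$ are locally integrable, by the argument in Lemma \ref{lem-omega}. Since $-\Delta G^{(1)}\nu=\nu$ for every Radon measure $\nu$ with a locally integrable potential, we get $(-\Delta)^\alpha u=\omega\ge u^q\mu$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-ex}}\label{s-ex}

On $\mathbb H^3$, with $\rho=d(x,y)$,
\[p_t(x,y)=(4\pi t)^{-3/2}\frac\rho{\sinh\rho}\exp\Big(-t-\frac{\rho^2}{4t}\Big).\]
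Laplace's method at $t=\rho/2$ gives $G(x,y)\asymp g(\rho)$ for $\rho\ge1$, where
\[g(\rho)=(1+\rho)^{\alpha-1}e^{-2\rho}.\]
Let $x_\rho$ be the point at distance $\rho$ from $o$ on a fixed geodesic ray, and let $D_\rho$ be the unit ball about $x_\rho$. As $G(x,\cdot)$ is locally integrable and the space is homogeneous,
\[m\asymp g(d(o,\cdot)),\qquad G\one_{D_\rho}\asymp g(d(x_\rho,\cdot)).\]

\begin{proof}[Proof of (1)]
Let $c_k=2^{q^k}$ for $k\ge0$, so that $c_k=c_{k-1}^q$ and $\sum_{j<k}c_j\lesssim c_{k-1}$. Put $r_0=0$, and for $k\ge1$ choose $r_k\ge2r_{k-1}+2$ with $r_k^{\alpha-1}\ge c_k$. Define
\[F=\sum_{k\ge0}c_ke^{-2r_k}\one_{D_{r_k}},\qquad u=GF,\qquad\sigma=Fu^{-q}\mu .\]
Then $u$ is bounded and positive, $\sigma$ is a Radon measure, and $u=G(u^q\sigma)$. On $D_{r_k}$, $k\ge1$, we separate the terms $j<k$, $j=k$ and $j>k$ to obtain
\[
u\lesssim g(r_k)\sum_{j<k}c_j+c_ke^{-2r_k}+e^{-2r_k}\sum_{j>k}(1+r_j)^{2\alpha-2}e^{-2r_j}\lesssim c_{k-1}\,g(r_k).
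\]
Hence $m^q\sigma\gtrsim\sum_{k\ge1}e^{-2r_k}\one_{D_{r_k}}\mu$. It follows that
\[G(m^q\sigma)(x_{r_n})\gtrsim\sum_{k=1}^{n-1}e^{-2r_k}g(r_n-r_k)\gtrsim(n-1)\,m(x_{r_n}),\]
so \eqref{test} fails.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\sigma=\sum_{k\ge1}g(k)^{1-q}\one_{D_k}\mu$. Since $g(k+1)\le e^{-2}g(k)$,
\[
\int m^q\,d\sigma\asymp\sum_{k\ge1}g(k)<\infty,\qquad E(r)\lesssim\sum_{k:\,g(k)\ge c/r}g(k)^{1-q}\lesssim r^{q-1}.
\]
Thus \eqref{two} holds. However,
\[
G(m^q\sigma)(x_n)\gtrsim\sum_{k=1}^ng(k)g(n-k)\ge g(n)\sum_{k=1}^n(1+k)^{\alpha-1}\gtrsim n^\alpha m(x_n).
\]
By Theorem \ref{thm-exact} there is no positive solution.
\end{proof}

\begin{proof}[Proof of (3)]
Let $F=\int_1^\infty t^{-1-\alpha}p_t(o,\cdot)\,dt$, $u=GF$ and $\theta=Fu^{-q}$. By \eqref{PG},
\[u\lesssim\int_1^\infty t^{\alpha-1}p_t(o,\cdot)\,dt<\infty,\]
so $u$ is a positive solution for $\sigma=\theta\mu$. H\"older's inequality gives
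\[
\theta^{-1/(q-1)}=u^{q'}F^{1-q'}\lesssim\int_1^\infty t^{2\alpha q'-\alpha-1}p_t(o,\cdot)\,dt .
\]
For $r,t\ge1$ we have
\[\int_{B_r}p_t(o,\cdot)\,d\mu\le\min\{1,(V(r)p_{2t}(o,o))^{1/2}\}\lesssim\min\{1,e^{r-t}\}.\]
Hence $\int_{B_r}\theta^{-1/(q-1)}d\mu\lesssim r^{2\alpha q'}$. For $\beta=1/(q-1)$ this means $\Lambda(r)\lesssim r^{2\alpha q}$, and \eqref{wvol} fails.
\end{proof}

\end{document}
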